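# Off equilibrium dynamics of anharmonic fields: the fluctuation-dissipation ratio without convexity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the fluctuation-dissipation ratio of massless anharmonic lattice fields started from the flat state, in every dimension $d\ge2$. It converges at an algebraic rate to the function found by Cugliandolo, Kurchan and Parisi for the free field. This holds at every temperature for uniformly convex potentials, and at high temperature for potentials that are convex only outside an interval, including double wells. We also prove the spin-wave aging formulae for the two-dimensional XY model with its cosine interaction, up to times exponentially large in $1/T$.

## 1. Introduction

A system with a flat direction in its energy can age without disorder or frustration. Cugliandolo, Kurchan and Parisi [1] showed this for the massless free field. At large times $s<t$, its fluctuation-dissipation ratio is a non-trivial function of $\lambda=s/t$, running from $1/2$ to $1$. They also studied the XY model in the spin-wave approximation, where the spin autocorrelation and its response were later computed by Berthier, Holdsworth and Sellitto [2]. Both calculations rest on a linear equation of motion. The ratio has since been obtained in other solvable models and by field-theoretic expansions; see [3].

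Less is known rigorously when the force is nonlinear. For uniformly convex potentials, Dembo and Deuschel [4] obtained the aging of the correlation up to multiplicative constants. The exact aging function is known in one dimension for stationary initial gradients [5]. In higher dimensions there are scaling limits for equilibrium fluctuations and covariances [6, 7], and a quantitative hydrodynamic limit [8]. For non-convex potentials, static Gaussian limits [9, 10] and a hydrodynamic limit [11] are known. None of these results gives the fluctuation-dissipation ratio.

Our aim is to compute this ratio for nonlinear, possibly non-convex, dynamics. There are two obstacles. The linearized equation has coefficients of both signs, so it has no maximum principle. Also, the ratio involves a time derivative of the correlation, and an asymptotic formula cannot in general be differentiated.

We use several existing ideas. Treating the linearized dynamics by Nash estimates and Gaussian concentration follows [6, 8]. That strong noise can restore contraction was shown for diffusions in [12]. Coupling by steering low modes and changing measure comes from [13, 14]. The comparison of the XY model with a convex model is used in equilibrium in [15].

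Section 2 defines the ratio and recalls the harmonic case. Section 3 treats anharmonic fields and contains the main result. Section 4 treats the XY model, and Section 5 concludes. The two obstacles are dealt with in Appendices A and B.

## 2. The fluctuation-dissipation ratio

Let $d\ge 2$. On an edge $e=(y,y+e_i)$ of $\mathbb Z^d$ put $\nabla\phi(e)=\phi(y+e_i)-\phi(y)$, and let $-\nabla\cdot$ be the adjoint of $\nabla$. The Hamiltonian is $H=\sum_eV(\nabla\phi(e))$, where $V$ is even and $C^3$, with $V''$ and $V'''$ bounded. The dynamics is

$$d\phi_t=\nabla\cdot V'(\nabla\phi_t)\,dt+\sqrt{2T}\,dW_t,\qquad \phi_0=0, \tag{2.1}$$

with independent Brownian motions $W(y)$. The drift is Lipschitz on exponentially weighted $\ell^2$ spaces, so the solution exists and is unique. Its law is invariant under lattice symmetries and under $\phi\to-\phi$.

A small perturbation obeys

$$\partial_tw=\nabla\cdot(a\nabla w),\qquad a=V''(\nabla\phi_t). \tag{2.2}$$

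Let $P(u,z;t,x)$ be the solution at $(t,x)$ with $w_u=\delta_z$. It sums to one in $x$ and in $z$, but it need not be positive. Write $E_u$ for the expectation conditional on the past $\mathcal F_u$. The Clark–Ocone formula reads

$$F(\phi_t(x))=EF(\phi_t(x))+\sqrt{2T}\int_0^t\sum_zE_u\big[F'(\phi_t(x))P(u,z;t,x)\big]\,dW_u(z). \tag{2.3}$$

For observables $F,G$, the correlation, the response to a term $-hG(\phi(0))$ in $H$, and their ratio are

$$C(x;t,s)=E\big[F(\phi_t(x))G(\phi_s(0))\big],$$
$$R(x;t,s)=E\big[F'(\phi_t(x))P(s,0;t,x)G'(\phi_s(0))\big],\qquad X=\frac{TR}{\partial_sC}. \tag{2.4}$$

Itô's rule for the product $G(\phi_s(0))\,E_sF(\phi_t(x))$ gives

$$\partial_sC=2TR+E\Big[F(\phi_t(x))\,\big(G'(\phi_s(0))\,\nabla\cdot V'(\nabla\phi_s)(0)+TG''(\phi_s(0))\big)\Big]. \tag{2.5}$$

Unless stated otherwise, $F$ and $G$ are the identity.

### 2.1 Harmonic scalings

Let $g_r=e^{\kappa r\Delta}\delta_0$ be the lattice heat kernel of stiffness $\kappa$. It satisfies $g_r(x)=(4\pi\kappa r)^{-d/2}e^{-|x|^2/4\kappa r}+O(r^{-d/2-1})$. For the harmonic potential of stiffness $\kappa$, one has $R=g_{t-s}(x)$ and $C=TC_0$, where

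$$C_0(x;t,s)=\int_{t-s}^{t+s}g_r(x)\,dr .$$

The ratio is then asymptotic to the function of [1],

$$X_0=\left[1+\Big(\frac{1-\lambda}{1+\lambda}\Big)^{d/2}\exp\frac{\lambda|x|^2}{2\kappa t(1-\lambda^2)}\right]^{-1}. \tag{2.6}$$

Below, $|f|_2$ is the $\ell^2$ norm and $\|\cdot\|_p$ is the $L^p$ norm over the noise. We write $\lesssim$ for an inequality up to a constant, and put

$$\langle r\rangle=\max(r,1),\qquad \Gamma_r(x)=\langle r\rangle^{-d/2}e^{-c|x|/\sqrt{\langle r\rangle}}.$$

The small positive constants $c$ and $\alpha$ may be decreased finitely many times.

## 3. Anharmonic fields

Assume that

$$|V''|\le c_+\ \text{ everywhere},\qquad V''\ge c_->0\ \text{ outside }[-D,D]. \tag{3.1}$$

**Theorem 1.** *There are $\varepsilon,\alpha>0$, depending only on $d$ and $c_\pm$, with the following property. If $D\le\varepsilon\sqrt T$, there is $\kappa=\kappa(V,T)>0$ such that, for all $\lambda_0>0$ and $A<\infty$,*

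$$\begin{aligned}R&=g_{t-s}(x)+O(t^{-d/2-\alpha}),\\ C&=TC_0(x;t,s)+O(t^{1-d/2-\alpha}),\\ \partial_sC&=T\,[g_{t-s}(x)+g_{t+s}(x)]+O(t^{-d/2-\alpha}),\end{aligned}$$

*uniformly in $\lambda\in[\lambda_0,1-\lambda_0]$ and $|x|\le A\sqrt t$. Consequently*

$$X(x;t,s)=X_0+O(t^{-\alpha}).$$

*Moreover, $X(x;t,s)\to1/2$ as $t\to\infty$ for each fixed $x$ and $s>0$.*

A uniformly convex potential has $D=0$ and is covered at all temperatures. The double well $V(p)=p^2/2+e^{-p^2}$ is covered above a finite temperature.

Replacing $\phi$ by $\phi/\sqrt T$ and $V$ by $V(\sqrt T\,\cdot)/T$, we assume in this section and in the appendices that $T=1$ and $D\le\varepsilon$. Implied constants depend on $V$ only through $c_\pm$ and a bound on $|V'''|$.

### 3.1 The linearized dynamics

For a coefficient with $|a|\le c_+$, write $a=a^+-b$, where $a^+=\max(a,c_-)$. Call $a$ *admissible* if it is adapted, continuous in time, and satisfies

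$$E_{v-\varepsilon}\,b_v(e)^2\lesssim\sqrt\varepsilon \tag{3.2}$$

whenever $v-\varepsilon$ is not earlier than the initial time. In (3.2) and Lemmas 1 and 2, the implied constants do not depend on $\varepsilon$ or $V'''$.

**Lemma 1.** *Let $\phi,\psi$ be driven by the same noise $\sqrt2\,W$. Suppose they jointly solve an equation whose drift has a matrix of Lipschitz constants with bounded row sums. Then, for any initial data,*

$$\bar a=\int_0^1V''\big(\tau\nabla\phi+(1-\tau)\nabla\psi\big)\,d\tau \tag{3.3}$$

*is admissible. In particular, so is the coefficient in (2.2).*

*Proof.* Condition on $\mathcal F_{v-\varepsilon}$ and compare with the noiseless flow started at that time. By Gronwall's lemma, the argument of $V''$ at $(v,e)$ is a sum of three terms: a constant, a Gaussian of variance at least $2\varepsilon$, and a remainder of $L^2$ norm $O(\varepsilon^{3/2})$. It therefore lies in $[-\varepsilon,\varepsilon]$ with probability $O(\sqrt\varepsilon)$. Finally, $b$ is at most $2c_+$ times the measure of the set of $\tau$ for which this happens. ∎

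The next two lemmas replace the energy and Nash estimates of the convex case. They are proved in Appendix A.

**Lemma 2.** *Let $a$ be admissible and $r\ge1$. Let $\omega>0$ be a weight with $|\nabla\log\omega|\le r^{-1/2}$. Let $\partial_vw=\nabla\cdot(a\nabla w+j)+h$ on $[u,u+r]$, with adapted data. Put*

$$\mathcal E=\sup_v|\omega w_v|_2^2+\int|\omega\nabla w|_2^2,\qquad \mathcal D=|\omega w_u|_2^2+\int\big(|\omega j|_2^2+r|\omega h|_2^2\big).$$

*For $1\le p\le c\,\varepsilon^{-1/2}$,*

$$\|\mathcal E\|_p\lesssim\|\mathcal D\|_p,\qquad \Big\|\int|\omega b\nabla w|_2^2\Big\|_p\lesssim p\sqrt\varepsilon\,\|\mathcal D\|_p. \tag{3.4}$$

*In a box with zero boundary values, and with $\omega=1$, $j=h=0$, one may add a term $-Jw$ to the equation, where $J$ is a symmetric matrix with $0\le J\le1$. Then (3.4) holds with $\int\langle w,Jw\rangle$ included in $\mathcal E$.*

**Lemma 3.** *There is $\gamma\in(0,1)$, depending only on $d$ and $c_\pm$, such that the following holds with $m=\lceil20d/\gamma\rceil$ if $\varepsilon$ is small. For admissible $a$, $r=t-u$, and $|x-x'|+|z-z'|\le\ell\le\sqrt{\langle r\rangle}$,*

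$$\|P(u,z;t,x)\|_m\lesssim\Gamma_r(x-z),$$
$$\|P(u,z;t,x)-P(u,z';t,x')\|_m\lesssim\big(\ell/\sqrt{\langle r\rangle}\big)^{\gamma}\,\Gamma_r(x-z).$$

We fix such an $\varepsilon$. By (2.3), the Burkholder inequality and Lemma 3,

$$\|\phi_u(y)-\phi_u(y')\|_m^2\lesssim\int_0^\infty\min\Big(1,\frac{|y-y'|^2}{\langle r\rangle}\Big)^{\gamma}\frac{dr}{\langle r\rangle^{d/2}}\lesssim\log(2+|y-y'|), \tag{3.5}$$

uniformly in $u$.

### 3.2 Large-times behaviour of the response

**Proposition 1.** *There are $\kappa\in[c,1/c]$ and $\alpha\in(0,1/2)$ such that, for the dynamics restarted at time $u$ from $\tau\phi_u$, with any $\tau\in[0,1]$,*

$$\|P(u,z;u+r,x)-g_r(x-z)\|_4\lesssim\langle r\rangle^{-\alpha}\,\Gamma_r(x-z).$$

*Proof.* By interpolation with Lemma 3, it suffices to prove the bound $r^{-d/2-\alpha}$ in $L^1$ for large $r$. Shift so that $(u,z)=(0,0)$, and call the initial configuration $\chi$. Subtracting a constant, we may assume $\chi(0)=0$. Let $k_r(x)$ be the mean of $P(0,0;r,x)$ when $\chi=0$.

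*Step 1: the kernel is close to $k_r$.* Put $\delta=\gamma/(20d)$ and $\ell=r^{1/2-\delta}$. Take $f\ge0$ of sum one, supported in $|y|\le\ell$, with $f\lesssim\ell^{-d}$ and $|\nabla f|\lesssim\ell^{-d-1}$. Let $w$ solve (2.2) with $w_0=f$, and set

$$\Phi=\sum_yf(y-x)\,w_r(y).$$

Lemma 3 gives $\|\Phi-P(0,0;r,x)\|_1\lesssim r^{-d/2-\delta\gamma}$. It also gives, for $v\le r$,

$$\|\nabla w_v(e)\|_m\lesssim\ell^{-d-\gamma}e^{-c|e|/\sqrt r}.$$

For $v\ge\ell^2$ this is immediate. For $v<\ell^2$, write $\nabla w_v(e)=\sum_z\nabla P(0,z;v,e)\,(f(z)-f(y))$, with $y$ an endpoint of $e$. This has norm at most of order $\langle v\rangle^{(1-\gamma)/2}\ell^{-d-1}$. If $|y|>2\ell$, only sites with $|z-y|\ge|y|/2$ contribute, which gives the exponential factor.

Let $\omega(y)=e^{-c|y|/(2\sqrt r)}$ and $S=\sup_{v\le r,\,e}|\nabla w_v(e)|/\omega(e)$. Since $\partial_v\nabla w$ is bounded by neighbouring values of $\nabla w$, we have $S^m\lesssim\int_0^r\sum_e|\nabla w/\omega|^m$. Hence

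$$\|S\|_m\lesssim\ell^{-d-\gamma}r^{d/m}.$$

Now vary the initial configuration in a direction $\dot\chi\in\{0,\chi\}$. Vary the noise in a direction $\int h\,dv$, where $h$ is adapted and $\|(\int|h|_2^2)^{1/2}\|_4\lesssim1$. The variations solve

$$\partial_v\dot\phi=\nabla\cdot(a\nabla\dot\phi)+\sqrt2\,h,\qquad \partial_v\dot w=\nabla\cdot\big(a\nabla\dot w+V'''(\nabla\phi)\,\nabla\dot\phi\,\nabla w\big).$$

Apply Lemma 2 to $\dot w$ with weight $1$ and $p=1$, and to $\dot\phi$ with weight $\omega$ and $p=2$. Using (3.5) to bound $\omega\dot\chi$, we get

$$\begin{aligned}\|\dot\Phi\|_2&\lesssim\ell^{-d/2}\,\|S\|_4\,\Big\|\Big(\int|\omega\nabla\dot\phi|_2^2\Big)^{1/2}\Big\|_4\\&\lesssim\ell^{-3d/2-\gamma}\,r^{d/m}\,(r^{d/4}\log r+r^{1/2})\lesssim r^{-d/2-\gamma/4}.\end{aligned} \tag{3.6}$$

The last inequality uses $d\ge2$.

Integrating (3.6) along the segment from $0$ to $\chi$ reduces us to $\chi=0$. In that case, write $\operatorname{sgn}(\Phi-E\Phi)$ as its mean plus $\int\langle h,dW\rangle$. The Burkholder inequality shows that $h$ has the required bound. Gaussian integration by parts then gives

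$$E|\Phi-E\Phi|=E\Big[\Phi\int\langle h,dW\rangle\Big]=E\dot\Phi\lesssim r^{-d/2-\gamma/4}.$$

After interpolation, we have proved the proposition with $k_r$ in place of $g_r$.

*Step 2: $k_r$ is close to a heat kernel.* The composition law for $P$ gives

$$k_{r+r'}(x)-(k_r*k_{r'})(x)=\sum_yE\Big[P(0,0;r,y)\big(P(r,y;r+r',x)-k_{r'}(x-y)\big)\Big].$$

By Step 1, for $r\ge0$ and $r'\ge1$,

$$|k_{r+r'}-k_r*k_{r'}|\lesssim r'^{-\alpha}\,\Gamma_r*\Gamma_{r'}. \tag{3.7}$$

The kernel $k_r$ has sum one and all the lattice symmetries. Its second moment $M(r)=\sum_xx_1^2k_r(x)$ thus satisfies $|M(r)|\lesssim\langle r\rangle$ and

$$|M(r+r')-M(r)-M(r')|\lesssim r'^{1-\alpha}\qquad(r\le r').$$

It follows that $\lim_n2^{-n}M(2^nr)$ exists, is additive in $r$, and is $O(r)$. So it equals $2\kappa r$ for some real $\kappa$, and

$$M(r)=2\kappa r+O(r^{1-\alpha}). \tag{3.8}$$

Write $r=n\rho$ with $n=\lceil r^{\alpha/4}\rceil$. In Fourier space,

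$$\hat k_\rho(\xi)=1-\kappa\rho|\xi|^2+O(\rho^{1-\alpha}|\xi|^2+\rho^2|\xi|^4).$$

Also $|\hat k_{i\rho}|\lesssim1$, and (3.7) gives $|\hat k_{(i+1)\rho}-\hat k_{i\rho}\hat k_\rho|\lesssim\rho^{-\alpha}$. Telescoping over $i<n$ yields

$$|\hat k_r(\xi)-\hat g_r(\xi)|\lesssim r^{-\alpha/4}(1+r|\xi|^2)^2. \tag{3.9}$$

At first we have this for bounded $r|\xi|^2$, whatever the sign of $\kappa$. It shows that $\hat k_r(\xi/\sqrt r)\to e^{-\kappa|\xi|^2}$. Since $|k_r|_2^2\lesssim r^{-d/2}$, Plancherel's identity and Fatou's lemma force $\kappa\ge c$. Then $|\hat g_\rho|\le1$, and the telescoping gives (3.9) for all $\xi$.

Finally, convolve with $g_\sigma$, where $1\le\sigma\le r$. Using (3.9) for the smoothed difference and Lemma 3 for the smoothing error,

$$|k_r-g_r|\lesssim r^{-d/2}\Big[r^{-\alpha/4}(r/\sigma)^{d/2+2}+(\sigma/r)^{\gamma/2}\Big].$$

Choosing $(r/\sigma)^{d/2+2}=r^{\alpha/8}$ completes the proof. ∎

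### 3.3 The correlation and its derivative

The formula for $R$ in Theorem 1 follows at once from Proposition 1. For the correlation, (2.3) gives

$$C=2\int_0^s\sum_zE\big[E_uP(u,z;s,0)\;E_uP(u,z;t,x)\big]\,du.$$

Replacing both kernels by $g$ produces $C_0$. The error is at most of order

$$\int_0^s\langle r\rangle^{-\alpha}(t-s+r)^{-d/2}\,dr\lesssim t^{1-d/2-\alpha}.$$

The next statement, proved in Appendix B, lets us differentiate this estimate.

**Proposition 2.** *Let $F,G$ have bounded derivatives of orders one to three. Fix $\lambda_0,A,\delta_0>0$. Let $s/t\in[\lambda_0,1-\lambda_0]$, $|x|\le A\sqrt t$ and $\varrho=\lambda_0t/16$. Suppose that $\bar C$ is holomorphic and $O(t^2)$ on the disc $|s'-s|\le4\varrho$. Suppose also that, for some $\Delta_t\ge t^{-d}$,*

$$|C(x;t,s')-\bar C(s')|\le\Delta_t\qquad\text{for real } s' \text{ with } |s'-s|\le\varrho.$$

*Then $|\partial_sC(x;t,s)-\bar C'(s)|\lesssim t^{\delta_0-1}\Delta_t$.*

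Since $|g_r(x)|\le1$ for $\operatorname{Re}r\ge0$, the proposition applies with $\bar C=C_0$ and $\delta_0=\alpha/2$. This gives the formula for $\partial_sC$, and hence that for $X$.

It remains to treat fixed $s$. By translation invariance, the last term of (2.5) equals

$$-\sum_iE\big[V'(\nabla\phi_s(0,e_i))\,\nabla\phi_t(x,x+e_i)\big].$$

By the Clark–Ocone formula and Lemma 3, this is $O(s\,t^{-d/2-\gamma/2})$. Proposition 1 gives $R\sim(4\pi\kappa t)^{-d/2}$. So $\partial_sC/R\to2$, and Theorem 1 is proved. ∎

### 3.4 Scalings

At coinciding points, with the temperature restored,

$$C\sim\frac{T\,t^{1-d/2}}{(4\pi\kappa)^{d/2}}\int_{1-\lambda}^{1+\lambda}\frac{dr}{r^{d/2}},\qquad X\to\frac1{1+\big(\frac{1-\lambda}{1+\lambda}\big)^{d/2}}.$$

The interaction enters $C$ and $R$ only through $\kappa$, and it drops out of $X$. In two dimensions the ratio becomes a function of the correlation alone, $X=(1+e^{-4\pi\kappa C/T})^{-1}$.

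## 4. The relaxational dynamics of the XY model

Take $d=2$ and $V=1-\cos$ in (2.1), and call the angle $\theta$. Vortices are allowed. Choose $F=e^{i\theta}$, $G=e^{-i\theta}$ and $x=0$ in (2.4). Then $C=E\cos(\theta_t(0)-\theta_s(0))$ is the spin autocorrelation, and $R$ is the trace of the local magnetic response.

**Theorem 2.** *There are $T_0,c,\alpha'>0$, and functions $\kappa(T)$ and $Z(T)$ tending to $1$ as $T\to0$, such that, with $\eta=T/(2\pi\kappa)$,*

$$C=Z\,(t-s)^{-\eta/2}\Big[\frac{(1+\lambda)^2}{4\lambda}\Big]^{\eta/4}\big(1+O(t^{-\alpha'})\big),$$
$$R=\frac{C}{4\pi\kappa(t-s)}\big(1+O(t^{-\alpha'})\big),\qquad \frac1X=1-\frac{(1-\lambda)^2}{2\lambda(1+\lambda)}+O(t^{-\alpha'}).$$

*For each $\lambda_0>0$, the errors are uniform in $T\le T_0$, $\lambda\in[\lambda_0,1-\lambda_0]$ and $T^{-1/\alpha'}\le t\le e^{c/T}$.*

These are the formulae obtained in [2] within the harmonic approximation.

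### 4.1 Large-times behaviour of a convex model

Choose an even $U\in C^3$ that equals $1-\cos$ on $[-1,1]$, with $1/3\le U''\le1$ and $U'''$ bounded. Its dynamics is $\theta^U=q\phi$, where $q=\sqrt T$ and $\phi$ solves (2.1) at unit temperature with potential $U(q\,\cdot)/q^2$. All estimates of Section 3 are uniform in $T\le1$. At fixed $r$ we have $M(r)\to2r$ as $T\to0$, so (3.8) shows that $\kappa\to1$.

For $1\le\rho\le t$, let $\phi^{(t-\rho)}$ be the dynamics restarted from zero at time $t-\rho$, with the same noise. Let $P^\tau$ be the kernel for the restart from $\tau\phi_{t-\rho}$. Then

$$\phi_t(0)-\phi_t^{(t-\rho)}(0)=\int_0^1\sum_zP^\tau(t-\rho,z;t,0)\,\phi_{t-\rho}(z)\,d\tau.$$

Both $P^\tau$ and $g_\rho$ sum to one. By Proposition 1 and (3.5), we may therefore replace $P^\tau$ by $g_\rho$, with an $L^2$ error $O(\rho^{-\alpha/2})$.

Next insert (2.3) for $\phi_{t-\rho}$ and use Proposition 1 again. The squared error is at most of order $\int_0^\infty\langle r\rangle^{-2\alpha}(\rho+r)^{-1}dr\lesssim\rho^{-2\alpha}$. We obtain

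$$\phi_t(0)=\phi_t^{(t-\rho)}(0)+Y_t+O_{L^2}(\rho^{-\alpha/2}),\qquad Y_t=\sqrt2\int_0^{t-\rho}\sum_zg_{t-u}(z)\,dW_u(z). \tag{4.1}$$

The first two terms are independent. Put

$$\sigma(t)=\int_0^tg_{2r}(0)\,dr=\frac{\log t}{8\pi\kappa}+\sigma_0+O(1/t),\qquad \zeta(t)=e^{q^2\sigma(t)}Ee^{iq\phi_t(0)}.$$

Then $Y_t$ is Gaussian with variance $2\sigma(t)-2\sigma(\rho)$. Choose $T_0$ so that $\eta\le\alpha/100$. By (4.1),

$$|\zeta(t)-\zeta(\rho)|\lesssim q\rho^{-\alpha/4}\qquad(\rho\le t\le2\rho).$$

Summing over dyadic scales gives $\zeta(t)=\zeta_\infty+O(t^{-\alpha/4})$, with $\zeta_\infty=1+O(q)$.

Now apply (4.1) at both times $t$ and $s$, with $\rho=\sqrt t$. Delete from $Y_t$ the noise in $[s-\rho,s]$, which costs $O(t^{-1/4})$ in $L^2$. The two restarted fields and the remaining Gaussian are then independent. That Gaussian has variance

$$2\sigma(t)+2\sigma(s)-4\sigma(\rho)-2C_0(0;t,s)+O(t^{-1/2}).$$

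The convex model therefore has

$$C=\bar C+O(t^{-\alpha/8}),\qquad \bar C=Z\,(t-s)^{-\eta/2}\Big[\frac{(t+s)^2}{4ts}\Big]^{\eta/4},$$

with $Z=\zeta_\infty^2\,e^{-2q^2\sigma_0}\,4^{\eta/4}$. Propositions 1 and 2 give

$$R=g_{t-s}(0)\,C+O(t^{-1-\alpha}),\qquad \partial_sC=\partial_s\bar C+O(t^{-1-\alpha/16}).$$

Take $\alpha'=\alpha/100$. In the stated range, $\bar C\gtrsim t^{-\alpha'}$ and $T\ge t^{-\alpha'}$. Also

$$\partial_s\log\bar C=\frac\eta4\Big(\frac2{t-s}+\frac2{t+s}-\frac1s\Big).$$

Dividing $\partial_sC$ by $TR$ gives the formula for $1/X$. So all three formulae hold for the convex model.

### 4.2 Return to the cosine interaction

Drive $\theta$ and $\theta^U$ by the same noise. Let $\Omega$ be the event that $|\nabla\theta^U_v(e)|\le1$ for all $v\le t$ and $|e|\le2t^2$.

For the convex model the kernel bounds are deterministic; see (A.2). So (2.3) represents $\nabla\phi_v(e)$ as a martingale with bounded quadratic variation, and it has Gaussian tails. By the equation of motion, so does its supremum over a unit time interval. A union bound gives

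$$\Pr(\Omega^c)\lesssim t^5e^{-c_1/T}\lesssim t^{-10}\qquad\text{for } t\le e^{c_1/(15T)}.$$

On $\Omega$, both fields solve the XY equation in the ball of radius $2t^2-2$. Their difference $w$ is at most $8t$ there, and $|\partial_vw(y)|\le8\max_{|y'-y|\le1}|w(y')|$. Iterating $n=\lfloor t^2/2\rfloor$ times gives

$$|w_v(y)|\le8t\,(8t)^n/n!\lesssim e^{-t}\qquad(|y|\le t^2).$$

Hence $C$, and the last term of (2.5), differ between the two models by $O(t^{-5})$.

The XY kernel may be large outside $\Omega$, so for the response we use Bismut's formula. It follows from (2.3) and the composition law for $P$:

$$R=\frac1{\sqrt{2T}}\,E\Big[G'(\theta_s(0))\,F(\theta_t(0))\int_s^{s+1}\sum_zP(s,0;v,z)\,dW_v(z)\Big].$$

On this unit interval, both kernels are $O(e^{-|z|})$ by Gronwall's lemma. On $\Omega$ they differ by $O(e^{-t})$ in $\ell^2$. The responses therefore differ by $O(T^{-1/2}t^{-5})=O(t^{-4})$. By (2.5) the same bound holds for $\partial_sC$. These errors are smaller than those of Section 4.1, which proves Theorem 2. ∎

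## 5. Conclusions

The fluctuation-dissipation ratio of [1] requires neither a linear force nor a convex energy. Under the hypotheses of Theorem 1, anharmonicity and barriers on individual bonds change only the stiffness $\kappa$, and the local ratio does not detect them.

The proof leaves open $d=1$, non-convex potentials at low temperature, and the XY model beyond times $e^{c/T}$. The exponent $\alpha$ and the temperature thresholds are not optimized.

## Appendix A. Estimates for coefficients of both signs

**Proof of Lemma 2.** Put $\mathcal B=\int|\omega b\nabla w|_2^2$. Test the equation against $\omega^2w$, treating $b\nabla w$ as a source. Young's inequality and Gronwall's lemma, with rate $O(1/r)$ over a time $r$, give

$$\mathcal E\lesssim\mathcal D+\mathcal B \tag{A.1}$$

pathwise. Boundedness of $a$ also gives $\mathcal E\le\mathrm{const}(r)\,\mathcal D$, so the norms below are finite whenever $\|\mathcal D\|_p$ is.

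The equation gives $|\omega\nabla\partial_vw|_2^2\lesssim|\omega\nabla w|_2^2+|\omega j|_2^2+|\omega h|_2^2$. In the box version there is an extra term $\langle w,Jw\rangle$. We can thus delay $\nabla w$ by the time $\varepsilon$:

$$\mathcal B\lesssim I+\varepsilon(\mathcal E+\mathcal D),\qquad I_v=\int_{u+\varepsilon}^{\max(v,u+\varepsilon)}|\omega\,b_{v'}\nabla w_{v'-\varepsilon}|_2^2\,dv',\qquad I=I_{u+r}.$$

The times $v'\in[v,v+\varepsilon]$ contribute $O(\varepsilon\mathcal E)$ to $I-I_v$. At later times, condition on $\mathcal F_{v'-\varepsilon}$ and use (3.2). This gives $E_v[I-I_v]\lesssim\sqrt\varepsilon\,E_v\mathcal E$.

For $p>1$, Garsia's argument now gives

$$EI^p=p\,E\int E_v[I-I_v]\,d(I_v^{p-1})\lesssim p\sqrt\varepsilon\;E[\mathcal E I^{p-1}].$$

For $p=1$, take $v=u$ in the previous bound. In both cases $\|\mathcal B\|_p\lesssim p\sqrt\varepsilon\,\|\mathcal E+\mathcal D\|_p$. When $p\sqrt\varepsilon$ is small, this term can be absorbed in (A.1). ∎

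**Proof of Lemma 3.** Let $P^+$ be the kernel for $a^+$. We use the Nash–Aronson bound and the Nash continuity estimate [6, Appendix B], valid for every time-dependent coefficient in $[c_-,c_+]$. Combined, they give $\gamma_0\in(0,1)$ such that, in the notation of the lemma,

$$\begin{gathered}P^+(u,z;t,x)\lesssim\Gamma_r(x-z),\\ |P^+(u,z;t,x)-P^+(u,z';t,x')|\lesssim\big(\ell/\sqrt{\langle r\rangle}\big)^{\gamma_0}\,\Gamma_r(x-z).\end{gathered} \tag{A.2}$$

We transfer these bounds to $P$ by a Campanato-type iteration, with $\gamma=\gamma_0/2$.

*One step.* For a centre $y$ and $\rho\ge1$, let $\omega_\rho(x)=e^{c_0|x-y|/\rho}$, with $c_0$ small. Define

$$[f]^\pm_\rho=\rho^{\pm d/2}\,|\omega_\rho^{\pm1}f|_2,\qquad \operatorname{osc}_\rho f=\min_{k\in\mathbb R}\,[f-k]^-_\rho.$$

The seminorm $\operatorname{osc}_\rho$ is dual to $[\cdot]^+_\rho$ restricted to functions of sum zero.

Let $K\ge2$, and let $P,P^+$ act over a time between $K^2\rho^2/2$ and $K^2\rho^2$. By (A.2),

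$$[P^+\delta_y]^+_{K\rho}\lesssim1,\qquad [P^+(\delta_z-\delta_y)]^+_{K\rho}\lesssim\big(|z-y|/K\rho\big)^{\gamma_0}\,\omega_{K\rho}(z).$$

Summing against $f(z)$ and using Cauchy–Schwarz gives the first of the two bounds

$$[P^+f]^+_{K\rho}\lesssim\Big|\sum f\Big|+K^{-\gamma_0}[f]^+_\rho,\qquad \operatorname{osc}_\rho P^+f\lesssim K^{-\gamma_0}\operatorname{osc}_{K\rho}f.$$

The second follows by duality from the first, applied to the time-reversed coefficient. The constants do not depend on $K$.

Let $f$ be measurable at the initial time. The difference $(P-P^+)f$ solves the equation for $a^+$ with source $-\nabla\cdot(b\nabla Pf)$. By (3.4),

$$\big\|[(P-P^+)f]^\pm_{K\rho}\big\|_m\lesssim m^{1/2}\varepsilon^{1/4}\,\big\|[f]^\pm_{K\rho}\big\|_m.$$

Also $P-P^+$ annihilates constants, $[f]^+_{K\rho}\le K^{d/2}[f]^+_\rho$, and $[f]^-_\rho\le K^{d/2}[f]^-_{K\rho}$. Choosing first $K$ large and then $\varepsilon$ small, we obtain

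$$\big\|[Pf]^+_{K\rho}\big\|_m\le c^{-1}\Big\|\sum f\Big\|_m+K^{-\gamma}\big\|[f]^+_\rho\big\|_m, \tag{A.3}$$

$$\|\operatorname{osc}_\rho Pf\|_m\le K^{-\gamma}\,\|\operatorname{osc}_{K\rho}f\|_m. \tag{A.4}$$

*Iteration.* Bounded times are covered by Gronwall's lemma, and $\ell$ of order $\sqrt r$ by the triangle inequality. So let $r=2\rho^2$ and $1\le\ell\le\rho$, and put $\rho_i=\rho K^{-i}$.

On the first half of the time interval, iterate (A.3) with centre $z$ through the times $u+\rho_i^2$, starting from $\rho_i\in[1,K)$. The sum of the solution is conserved, so $f=P(u,z;u+\rho^2,\cdot)$ satisfies $\|[f]^+_\rho\|_m\lesssim1$. For the initial datum $\delta_z-\delta_{z'}$, use this bound at the scale $\rho_i\in[\ell,K\ell)$ and iterate from there. The sum is now zero, so the bound improves to $(\ell/\rho)^\gamma$.

On the second half, let $w$ start from $f$. Iterate (A.4) with centre $x$ through the times $t-\rho_i^2$:

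$$\|\operatorname{osc}_{\rho_i}w_{t-\rho_i^2}\|_m\le K^{-\gamma i}\,\big\|[f]^-_\rho\big\|_m.$$

The minimizing constants $k_i$ are weighted averages of $w$, and $|k_0|\lesssim[f]^-_\rho$. Lemma 2, applied to $w-k_i$, gives $\|k_{i+1}-k_i\|_m\lesssim K^{-\gamma i}\|[f]^-_\rho\|_m$. Summing down to the unit scale,

$$\|w_t(x)\|_m\lesssim\big\|[f]^-_\rho\big\|_m.$$

Apply this last bound to $w-k_i$ at both $x$ and $x'$, starting from the scale $\rho_i\in[\ell,K\ell)$. This gives

$$\|w_t(x)-w_t(x')\|_m\lesssim(\ell/\rho)^\gamma\,\big\|[f]^-_\rho\big\|_m.$$

Finally, $[f]^-_\rho$ centred at $x$ is at most $\rho^{-d}e^{-c_0|x-z|/\rho}$ times $[f]^+_\rho$ centred at $z$. Combining the two halves proves the lemma. ∎

## Appendix B. Differentiating in the waiting time

We prove Proposition 2. The idea is that, in a box slightly larger than $\sqrt t$, the law of the field has a controlled density with respect to equilibrium. Reversibility then makes $C$ almost holomorphic in $s$.

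Call a quantity *negligible* if it is $O(t^{-n})$ for every $n$. For small $\delta>0$, put

$$N=\lceil t^{1/2+\delta}\rceil,\qquad \ell=t^{1/2-\delta},\qquad L=t^{(2d+5)\delta},\qquad s_0=\lambda_0t/2.$$

Let $\phi^\Lambda$ solve (2.1) in $\Lambda=\{|y|_\infty<N\}$ with zero boundary values. Its generator $\mathcal L$ is self-adjoint and nonpositive in $L^2(\mu)$, where $\mu\propto e^{-H}$ is the Gibbs measure in the box.

Let $\Pi$ project onto the eigenvalues at most $\ell^{-2}$ of the Dirichlet operator $-\Delta$, and put $J=\ell^{-2}\Pi$. The rank of $\Pi$ is $O(t^{2d\delta})$. The normalized eigenfunctions are products of sines, bounded by $O(N^{-d/2})$. So for small $\delta$ and large $t$, the absolute row sums of $J$ are at most one, and Lemma 1 applies to drifts containing $J$.

*Step 1: decay in the box.* Let $\partial_vw=\nabla\cdot(a\nabla w)-Jw$ with $a$ admissible. Since $|\nabla w|_2^2+\langle w,Jw\rangle\ge\ell^{-2}|w|_2^2$, Lemma 2 gives, for every $u$,

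$$\int_u^\infty E|w_v|_2^2\,dv\lesssim\ell^2\,E|w_u|_2^2,\qquad \sup_{v\ge u}E|w_v|_2^2\lesssim E|w_u|_2^2.$$

The first inequality makes the integral decay exponentially in $u$. With the second, it yields

$$E|w_v|_2^2\lesssim e^{-c(v-u)/\ell^2}\,E|w_u|_2^2. \tag{B.1}$$

Without $J$, the same holds with $N$ in place of $\ell$. Hence, for any unit vector $f$, the Clark–Ocone integrand of $\langle f,\phi^\Lambda_v\rangle$ at time $u$ has $\ell^2$ norm $O(e^{-c(v-u)/N^2})$. This bound is deterministic.

The centred variable $\langle f,\phi_v^\Lambda\rangle$ thus has Gaussian tails, with variance parameter $O(\min(v,N^2))$. Letting $v\to\infty$ gives $E_\mu\langle f,\psi\rangle^2\lesssim N^2$.

*Step 2: localization.* The function $w=(\phi-\phi^\Lambda)1_\Lambda$ solves $\partial_vw=\nabla\cdot(a\nabla w)+h$ on $\mathbb Z^d$. Here $a$ is (3.3) on edges inside $\Lambda$ and $c_-$ elsewhere. The source $h$ is supported next to the boundary, and $\|h_v(y)\|_2\lesssim\sqrt t$.

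Apply Lemma 2 with $r=t$ and $\omega=e^{-|y|/\sqrt t}$. It shows that $\|w_v(y)\|_2$ is negligible for $v\le t$ and $|y|\le A\sqrt t$.

*Step 3: comparison with equilibrium.* Let $\mu_J\propto e^{-\langle\psi,J\psi\rangle/2}\mu$. Jensen's inequality and Step 1 give

$$\frac{d\mu_J}{d\mu}\le\exp\Big(\tfrac12E_\mu\langle\psi,J\psi\rangle\Big)\le e^L.$$

Integration by parts gives $E_{\mu_J}[\langle\psi,\partial H\rangle+\langle\psi,J\psi\rangle]=|\Lambda|$, where $\partial H$ is the gradient of $H$. Since $pV'(p)\ge cp^2-O(1)$, it follows that $E_{\mu_J}|\psi|_2^2\lesssim N^{d+2}$.

Take $\psi_0\sim\mu_J$, independent of the noise. On $[0,s_0-1]$ solve

$$d\psi=\big(-\partial H(\psi)-J\psi+J\phi^\Lambda\big)\,dv+\sqrt2\,dW.$$

The difference $w=\psi-\phi^\Lambda$ satisfies (B.1), so $w_{s_0-1}$ is negligible in mean square. On $[s_0-1,s_0]$ put $\psi_v=\phi_v^\Lambda+(s_0-v)\,w_{s_0-1}$. Then $\psi_{s_0}=\phi^\Lambda_{s_0}$, and on all of $[0,s_0]$,

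$$d\psi=\big(-\partial H(\psi)-J\psi\big)\,dv+\sqrt2\,(dW+h\,dv). \tag{B.2}$$

The process $h$ is adapted, and $|h_v|_2\lesssim|J\phi^\Lambda_v|_2+1_{\{v\ge s_0-1\}}|w_{s_0-1}|_2$.

By Step 1, every $L^p$ norm of $\int_0^{s_0}|J\phi^\Lambda|_2^2$ is $O(\ell^{-4}t^{2+2d\delta})=O(t^{(2d+4)\delta})$. Together with the exponential martingale inequality, this shows that the event

$$\Omega=\Big\{\int_0^{s_0}|h|_2^2<L,\ \ \int_0^{s_0}\langle h,dW\rangle\le L\Big\}$$

has a complement of negligible probability.

Stop $h$ when $\int|h|_2^2$ reaches $L$, and use Girsanov's theorem to make $W+\int h$ Brownian. Under the new measure, the solution of (B.2) with the stopped $h$ is stationary with law $\mu_J$. On $\Omega$ that solution equals $\psi$, and the old measure has density at most $e^{2L}$ with respect to the new one. Therefore

$$\Pr(\phi^\Lambda_{s_0}\in\cdot\,,\ \Omega)=\nu\,\mu,\qquad 0\le\nu\le e^{3L}. \tag{B.3}$$

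*Step 4: a holomorphic approximation.* Let $\tilde G$ be multiplication by $G(\psi(0))1_{\{|\psi(0)|\le t\}}$. Define

$$\tilde C(s')=\int\nu\;e^{(s'-s_0)\mathcal L}\,\tilde G\,e^{(t-s')\mathcal L}F(\psi(x))\,d\mu.$$

By the spectral theorem, $\tilde C$ is holomorphic for $s_0<\operatorname{Re}s'<t$. This strip contains the disc $|s'-s|\le4\varrho$, and there $|\tilde C-\bar C|\le e^{4L}$ for large $t$. For real $s'$, the Markov property, Steps 1 and 2, and (B.3) show that $\tilde C(s')-C(x;t,s')$ is negligible.

The Taylor polynomial of $\tilde C-\bar C$ at $s$, of degree $\lceil10L\rceil$, approximates it within $e^{-L}$ on the disc of radius $2\varrho$. This polynomial is $O(\Delta_t)$ on $[s-\varrho,s+\varrho]$. Bernstein's inequality for the polynomial, and Cauchy's estimate for the remainder, give

$$|\tilde C'-\bar C'|\lesssim L\Delta_t/t\qquad\text{on }[s-\varrho/2,\,s+\varrho/2]. \tag{B.4}$$

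It remains to pass from $\tilde C'$ to $\partial_sC$. For $|s'-s|\le1$, (3.5) gives $\|\phi_{s'}(y)-\phi_s(y)\|_4\lesssim|s'-s|^{1/2}$. The backward equation and Lemma 3 give $\|\partial_sP(s,0;t,x)\|_2\lesssim1$. By (2.5), $\partial_sC$ is therefore Hölder continuous with exponent $1/2$ and constant $O(t)$.

Compare $\partial_sC$ and $\bar C'$ with their difference quotients of step $t^{-2d-6}$. The errors are $O(t^{-d-2})$, and replacing $C$ by $\tilde C$ in the quotient has a negligible cost. By (B.4),

$$|\partial_sC-\bar C'(s)|\lesssim L\Delta_t/t.$$

Choosing $(2d+5)\delta\le\delta_0$ proves the proposition. ∎

## References

1. L. F. Cugliandolo, J. Kurchan, G. Parisi, J. Phys. I France **4** (1994) 1641.
2. L. Berthier, P. C. W. Holdsworth, M. Sellitto, J. Phys. A **34** (2001) 1805.
3. P. Calabrese, A. Gambassi, J. Phys. A **38** (2005) R133.
4. A. Dembo, J.-D. Deuschel, Ann. Inst. H. Poincaré Probab. Statist. **43** (2007) 461.
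5. J.-D. Deuschel, G. R. Moreno Flores, T. Orenshtein, arXiv:2006.10485.
6. G. Giacomin, S. Olla, H. Spohn, Ann. Probab. **29** (2001) 1138.
7. S. Andres, P. A. Taylor, arXiv:1907.05311.
8. S. Armstrong, P. Dario, arXiv:2203.14926.
9. C. Cotar, J.-D. Deuschel, arXiv:0807.2621.
10. S. Buchholz, C. Cotar, F. Schweiger, arXiv:2608.14526.
11. J.-D. Deuschel, T. Nishikawa, Y. Vignaud, arXiv:1703.06292.
12. P. Monmarché, arXiv:2201.07523.
13. M. Hairer, Probab. Theory Relat. Fields **124** (2002) 345.
14. M. Arnaudon, A. Thalmaier, F.-Y. Wang, Bull. Sci. Math. **130** (2006) 223.
15. C. M. Newman, W. Wu, arXiv:1605.01297.
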